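# The 3-category of conformal nets without strong additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartels, Douglas, and Henriques assembled conformal nets, defects, sectors, and intertwiners into a symmetric monoidal 3-category. Their nets are strongly additive by definition and are required to have finite index. We construct a 3-category of the same kind whose objects include, besides theirs, every diffeomorphism covariant positive-energy net on the circle. In particular it contains the Virasoro nets with $c>1$, which are not strongly additive. For these nets we also prove that the vacuum sector axiom for defects follows from the other axioms, and that the horizontal fusion of two vacuum sectors is the vacuum sector of the fused defect.

## Introduction

### Background and results

A chiral conformal field theory can be described by a net of von Neumann algebras on the circle. Bartels, Douglas, and Henriques gave a coordinate-free version of this notion [BDH1] and constructed the fusion of defects between nets [BDH3]. They then proved that nets, defects, sectors, and intertwiners form a symmetric monoidal 3-category [BDH4, Thm 3]. Precisely, these form a dicategory object [DH, Def 3.3] in the 2-category $\mathsf{SMC}$ of symmetric monoidal categories. Such an object has an underlying tricategory.

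Their theorem has two restrictions. The nets must have finite index. More fundamentally, their definition of a net includes *strong additivity*: the algebras of two intervals meeting in a point generate the algebra of the union. This is how they extend actions across a point, both on the standard form and in the two fusions of sectors. The Virasoro nets with $c>1$ violate this axiom [BSM], so they lie outside that theory altogether.

By a *chiral net* we mean a local, diffeomorphism covariant, positive-energy net on $S^1$ with a unique cyclic vacuum vector [Ca, §2.1]. We will define coordinate-free nets without strong additivity, and call such a net *regular* if it carries a certain localized operator-valued weight (Section 3.1).

**Theorem 1.** *Regular nets, defects, sectors, and intertwiners form a dicategory object in $\mathsf{SMC}$. Defects are composed by fusion. Up to isomorphism, the vertical composition and whiskering of sectors are given by Connes fusion.*

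**Theorem 2.** *Every chiral net is regular, and so is every finite-index net in the sense of [BDH4]. Regular nets are closed under tensor products, finite direct sums, and complex conjugation.*

Thus all chiral nets, with no further hypothesis, are objects of one symmetric monoidal 3-category. Between finite-index nets our defects and sectors are those of [BDH4], so their theorem is a special case. We build the coherence isomorphisms afresh and do not compare them with theirs.

Our defects are only required to be local and additive. The analytic content of Theorem 1 is the following.

**Theorem 3.** *Let $D$ and $E$ be composable defects between regular nets.*

*(a) The standard form of $D$ is canonically a sector $H_0(D)$, and it satisfies Haag duality.*

*(b) There is an isomorphism of sectors $H_0(D\circledast_{\mathcal B}E)\cong H_0(D)\boxtimes_{\mathcal B}H_0(E)$.*

Part (a) shows that, for finite-index nets, the vacuum axiom in [BDH3, Def 1.7] is redundant. Part (b) extends the $1\boxtimes1$-isomorphism [BDH3, Thm 6.2].

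If sectors are replaced by localized homomorphisms, regularity is not needed at all.

**Theorem 4.** *All nets, with neither strong additivity, the split property, finite index, nor positive energy assumed, form a dicategory object in $\mathsf{SMC}$. Its higher cells are defects, localized morphisms, and intertwiners.*

We do not know whether every split net is regular. For nets not covered by Theorem 2, Theorem 4 is all that we claim.

Several ideas have precedents. Localized morphisms come from Doplicher–Haag–Roberts theory [DHR]. Embedding a module into an amplified vacuum sector is the "corner trick" of [BDH4], and we follow that paper in defining the swap by the axiom it has to satisfy. Product states with geometric modular flow on disjoint intervals appear in [KL2, LMR], and Weiner [We] considered unbounded expectations for the two-interval inclusion. Our extension of a weight from a net to a defect is modelled on the dual weight construction, as used by Vaes [Va] to implement quantum group actions.

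### Overview

We use the numbering of data and axioms from [BDH4, Appendix A]. Section 0 defines the three categories. Section 1 constructs the composition operations for localized morphisms, and Section 2 proves Theorem 4. In this model only one axiom needs a computation.

Section 3 introduces *cuts*, which are operator-valued weights that open a gap in an interval. Cuts extend to all defects, and cuts with disjoint supports commute. These two facts give Theorem 3, and Theorem 1 follows by transport of structure.

Section 4 proves Theorem 2. Modular theory provides the required weight for any chiral net, and the difficulty is to localize it. We show that localization passes up and down conformal inclusions and to tensor factors, which reduces the problem to tensor powers of the Ising net.

## 0. Nets, defects, and sectors

Hilbert spaces and preduals are separable, homomorphisms of von Neumann algebras are normal, and $\otimes$ is the spatial tensor product. Intervals are compact unless written otherwise.

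### [0-0] Nets

A *net* is a functor $\mathcal A$ from oriented intervals and smooth embeddings to von Neumann algebras. It sends embeddings to injective homomorphisms or antihomomorphisms, according to orientation, and is continuous for the $C^\infty$-topology and the $u$-topology. For intervals $I,I'\subset K$ we require the following.

1. *Locality.* If $I$ and $I'$ have disjoint interiors, their algebras commute.
2. *Additivity.* If their interiors meet, then $\mathcal A(I\cup I')=\mathcal A(I)\vee\mathcal A(I')$.
3. *Inner covariance.* A diffeomorphism of $K$ supported in the interior of $I$ is implemented on $\mathcal A(K)$ by a unitary in $\mathcal A(I)$.
4. *Vacuum.* If $j$ is a reflection of a circle $S$ with fundamental domain $I$, then $L^2\mathcal A(I)$ is equipped with compatible actions of the algebras of all arcs of $S$, commuting for disjoint arcs. The algebra $\mathcal A(I)$ acts on the left and $\mathcal A(jI)\cong\mathcal A(I)^{\rm op}$ on the right. These actions are natural in $(S,j,I)$.

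Item 4 is a structure, which isomorphisms must preserve. As in [BDH4], nets are finite direct sums of irreducible nets, that is, nets of factors. They form a symmetric monoidal groupoid $\mathsf{CN}_0$.

The nets of [BDH1] are examples. So are chiral nets: the Bisognano–Wichmann theorem extends covariance to orientation-reversing diffeomorphisms, and one transports algebras along embeddings into $S^1$, as in [BDH1, §4]. Item 4 is then the vacuum representation. It is natural because the implementer of a diffeomorphism preserving $(j,I)$ agrees with the canonical implementation up to a phase.

The *double* of $[s,t]\subset\mathbb R$ is the circle $\mathbb R/2(t-s)\mathbb Z$, with the reflection fixing $s$ and $t$. Thus $\mathcal A([t-\varepsilon,t+\varepsilon])$ acts on $L^2\mathcal A([s,t])$. We call this the *junction action* at $t$, and similarly at $s$.

### [0-1] Defects

An $\mathcal A$–$\mathcal B$-*defect* $D$ consists of von Neumann algebras $D([s,t])$ for $s<0<t$, with compatible unital inclusions. They receive compatible unital homomorphisms from $\mathcal A(K)$ for $K\subset[s,0)$ and from $\mathcal B(K)$ for $K\subset(0,t]$, whose images we denote by $D(K)$. We require locality and additivity for all intervals that do not have $0$ as an endpoint. Defects form a symmetric monoidal groupoid $\mathsf{CN}_1$.

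For a non-compact interval $O$, we write $D(O)$ for the union of the $D(K)$ with $K\subset O$. An increasing diffeomorphism $\varphi$ of $\mathbb R$ that is the identity near $0$ induces an automorphism $D(\varphi)$ of $D(\mathbb R)$. On each $D(I)$ it is conjugation by unitaries from item 3, and additivity makes it independent of choices.

For strongly additive nets, this is the notion of [BDH3, Def 1.7] without the vacuum axiom. All constructions below are performed summand by summand, so in proofs we take nets to be irreducible and defects to be nonzero.

### [0-2] Sectors and localized morphisms

Let $D$ and $E$ be $\mathcal A$–$\mathcal B$-defects. The double of $[-\frac32,\frac32]$ has an upper and a lower defect point. An arc containing only the upper one carries an algebra of $D$, an arc containing only the lower one carries an algebra of $E$ via the reflection, and an arc containing neither carries an algebra of $\mathcal A$ or $\mathcal B$. A $D$–$E$-*sector* is a Hilbert space with compatible actions of these algebras, commuting for disjoint arcs. Sectors, with bounded intertwiners covering isomorphisms of defects, form a symmetric monoidal category $\mathsf{CN}_2$.

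**Lemma 5.** *(a) Suppose that the interiors of some arcs cover the circle, and that their algebras act on $H$, compatibly on overlaps and commuting for disjoint subarcs. Then the actions extend uniquely to a sector.*

*(b) If the bimodule $L^2D(I)$ extends to a sector on the double of $I$, it satisfies Haag duality: complementary arcs, each containing one defect point, have mutually commutant algebras. The same holds for all arcs in the vacuum sector of a net.*

*Proof.* Part (a) is proved as in [BDH1, Lem 1.9]. Move a given arc into a member of the cover by diffeomorphisms with small supports away from the defect points, and conjugate back by their implementers. The result agrees with the given actions on short subarcs, which generate by additivity. For (b), use the same unitaries to move the arc onto $I$, where duality is a property of the standard form. ∎

A *localized morphism* $\rho\colon D\Rightarrow E$ consists of a Hilbert space $\ell_\rho$ and a possibly non-unital $*$-homomorphism
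$$\rho\colon D(\mathbb R)\to E(\mathbb R)\otimes B(\ell_\rho).$$
It must map each $D(I)$ normally into some $E(I')\otimes B(\ell_\rho)$, and be trivial outside $[-\frac45,\frac45]$. Here *trivial* on a region means that $\rho(x)=(x\otimes1)\rho(1)$ for all $x$ in the net algebras of that region. We call $\rho$ *small* if it is trivial outside $[-\frac1{10},\frac1{10}]$.

An *intertwiner* $\rho\to\sigma$ is an element $k=k\rho(1)$ of $E(\mathbb R)\otimes B(\ell_\rho,\ell_\sigma)$ with $k\rho(x)=\sigma(x)k$. Allowing intertwiners to cover isomorphisms of defects, we obtain a symmetric monoidal category $\mathsf{Loc}_2$. All source and target functors are fibrations, by transport of structure along isomorphisms.

## 1. Composition and identity operations

### 1.1. Charts

Let $D$ be an $\mathcal A$–$\mathcal B$-defect and let $\alpha>0$. Let $N$ be larger than all intervals under consideration. A *chart* for $D$ is an injective, unital, locally normal homomorphism
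$$\theta\colon D((-N,N))\to\mathcal B([-r,N))\otimes B(\ell)$$
that equals $x\mapsto x\otimes1$ on $\mathcal B([\alpha,N))$ and maps $D([s,t])$ into $\mathcal B([-r,t])\otimes B(\ell)$ for $t\ge\alpha$. The next lemma also has a mirror image, for the left end of a defect.

**Lemma 6.** *(a) Charts exist.*

*(b) Let $\max(s,0)<t<t'<t''$. If $x\in D([s,t'])$ commutes with $\mathcal B([t,t''])$, then $x\in D([s,t])$.*

*(c) Let $s\le\alpha$. After amplification by $\ell^2$, any two charts are conjugate on $D([s,N))$ by a unitary in $\mathcal B([-r',\alpha])\otimes B(\ell^2)$, for some $r'$.*

*(d) Let $s\le\alpha<p$. There is an algebra $Y\subset\mathcal B([-r',\alpha])\otimes B(\ell)$, commuting with $\theta D([s,N))$, such that*
$$\theta D([s,p])=Y'\cap\big(\mathcal B([-r,p])\otimes B(\ell)\big).$$

*Proof.* (a) Let $H$ be a faithful $D([-N,N])$-module, and let $H_0$ be the vacuum sector of $\mathcal B$ on $\mathbb R/(r+N)\mathbb Z$. Choose a $\mathcal B([\alpha,N])$-linear unitary $H\otimes\ell^2\cong H_0\otimes\ell^2$. Since $D([s,t])$ commutes with $\mathcal B([t,N])$, Haag duality places it in $\mathcal B([-r,t])\otimes B(\ell^2)$.

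(b) A unitary in $\mathcal B([t,t''])$ moves $t'$ to $t+\varepsilon$ and fixes $x$. Hence $x\in D([s,t+\varepsilon])$ for every $\varepsilon>0$. Choose diffeomorphisms $\varphi_\varepsilon\to{\rm id}$, supported near $t$, with $\varphi_\varepsilon(t+\varepsilon)=t$. Then $D(\varphi_\varepsilon)(x)\in D([s,t])$. In a chart with $\alpha<t$, the map $D(\varphi_\varepsilon)$ becomes $\mathcal B(\varphi_\varepsilon)\otimes{\rm id}$, so these elements converge to $x$ by continuity of $\mathcal B$.

(c) Choose $b\in(\alpha,N)$ and $r'>r$, and let $H_0$ be the vacuum sector on $\mathbb R/(r'+b)\mathbb Z$. Each amplified chart makes $H_0\otimes\ell^2$ a faithful $D([s,b])$-module of infinite multiplicity. A unitary equivalence between these modules commutes with $\mathcal B([\alpha,b])$, so it lies in $\mathcal B([-r',\alpha])\otimes B(\ell^2)$. Read on the line, it conjugates the charts on $D([s,b'])$ for $b'<b$ and on $\mathcal B([\alpha,N))$. These algebras generate.

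(d) Take $b>p$, and let $Y$ be the commutant of $\theta D([s,b])$ on $H_0\otimes\ell$. As in (c), $Y$ lies in the stated algebra and commutes with $\theta D([s,N))$. An element of the right-hand side has the form $\theta(x)$ with $x\in D([s,b])$. It commutes with $\mathcal B([p,N))$, so (b) gives $x\in D([s,p])$. The other inclusion is clear. ∎

Suppose that $\rho$ and $\sigma$ are trivial outside an interval $K$ with $0$ in its interior. By (b), $\rho(1)$ and all intertwiners $\rho\to\sigma$ are localized in $K$, and $\rho D(I)\subset E(I)\otimes B(\ell_\rho)$ for $I\supset K$.

**Lemma 7.** *Every localized morphism is isomorphic to a small one between the same defects.*

*Proof.* Let $u$ implement a compactly supported diffeomorphism that is the identity near $0$ and maps $[-\frac45,\frac45]$ into $[-\frac1{10},\frac1{10}]$. Then ${\rm Ad}(u\otimes1)\circ\rho\circ{\rm Ad}\,u^*$ is small, and $(u\otimes1)\rho(u^*)$ is an isomorphism from $\rho$ to it. ∎

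### 1.2. Horizontal identity and composition

**[1-1]** The identity defect $1_{\mathcal A}$ is $\mathcal A$ restricted to the line.

**[1-2]** Given ${}_{\mathcal A}D_{\mathcal B}$ and ${}_{\mathcal B}E_{\mathcal C}$, put the defect point of $D$ at $0$ and that of $E$ at $1$. Choose $0<\alpha<\beta<1$, a chart $\theta$ for $D$ that is trivial on $[\alpha,N)$, and a mirror-image chart $\theta'$ for $E$ that is trivial on $(-N,\beta]$. Set
$$G(I)=\theta D(I\cap(-\infty,\beta])\ \vee\ \theta'E(I\cap[\alpha,\infty))\ \subset\ \mathcal B(\mathbb R)\otimes B(\ell)\otimes B(\ell').$$
Then $G$ is local and additive, because $D$ and $E$ are and because the two charts use different multiplicity spaces. By Lemma 6(c), $G$ is independent of the choices, up to a unique isomorphism fixing the generators. We call $G$ the *uncollapsed fusion* and define
$$(D\circledast E)([s,t])=G([s,t+1])\qquad(s<0<t).$$
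Tensoring charts shows that fusion is symmetric monoidal. Lemma 6 applies equally to $G$, which has several defect points.

Applying $\theta^{-1}$, we can also realize $G$ inside $D(\mathbb R)\otimes B(\ell')$. There it is generated by
$$D((-\infty,\beta])\quad\text{and}\quad\theta'E([\alpha,\infty)).\tag{1}$$
The unitary that produces $\theta'$ identifies the amplified Connes fusion of a $D$-module $H$ and an $E$-module with $H\otimes\ell'$. So for strongly additive nets this is the fusion of [BDH3].

Both bracketings of $D\circledast E\circledast F$ are realized in $E(\mathbb R)\otimes B(\ell)\otimes B(\ell')$, by using charts for $D$ and $F$. This gives the associator **[2-12]**. It fixes generators, so it satisfies the pentagon identity [3-17].

### 1.3. Vertical operations and whiskers

**[1-3], [1-4]** The identity is ${\rm id}_D$, with multiplicity space $\mathbb C$. The vertical composite $\sigma\circ\rho$ is $(\sigma\otimes{\rm id})\rho$. The composite of intertwiners $k\colon\rho\to\rho'$ and $k'\colon\sigma\to\sigma'$ is $(\sigma'\otimes{\rm id})(k)\,(k'\otimes1)$.

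**[1-5], [1-6]** Let $\rho\colon D\Rightarrow D'$, and use the realization (1) with $\alpha>\frac45$. Then $\rho\otimes{\rm id}$ restricts to a localized morphism $\rho\circledast E\colon D\circledast E\Rightarrow D'\circledast E$. It is $\rho$ on the generators from $D$ and trivial on those from $E$, so it is independent of choices. An intertwiner is sent to itself. The left whisker is the mirror image. Composites and whiskers of small morphisms are small.

### 1.4. Directional identity cells

Fix a diffeomorphism $\Psi$ of $\mathbb R$ with $\Psi(x)=x$ for $x\le\frac14$ and $\Psi(x)=x-1$ for $x\ge\frac74$. Put $\tau(x)=x+1$ and $\Psi_n=\tau^n\Psi\tau^{-n}$. Then
$$\Psi_{-1}\Psi_1=\Psi_0\Psi_{-1}.\tag{2}$$

**[1-7], [1-8]** The uncollapsed fusion of $1$ with $D$ is the translate of $D$ by $1$, and that of $D$ with $1$ is $D$ itself. So $\Psi_{-1}$ and $\Psi_0$ induce isomorphisms
$$\lambda_D\colon1\circledast D\Rightarrow D,\qquad\mu_D\colon D\circledast1\Rightarrow D.$$
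These are strictly invertible localized morphisms. The first is trivial outside $[-\frac34,0]$ and the second outside $[0,\frac34]$.

## 2. Compatibility transformations and coherence axioms

Suppose that two composite homomorphisms coincide once we identify iterated fusions by [2-12] and reorder and rebracket the multiplicity spaces. We call the resulting isomorphism *evident*. By Mac Lane's coherence theorem for Hilbert spaces, a diagram of evident isomorphisms commutes.

### 2.1. The transformations

**[2-1]–[2-7], [2-9]–[2-11], [2-16]–[2-18].** The vertical unitors and associator, the dewhiskers, the whisker associators, and the expansions are evident for all inputs, as one checks on generators. So is the flip $\mu_D\circledast E\cong D\circledast\lambda_E$. Indeed, with defect points at $0,1,2$, both sides are induced by $\Psi_0$.

**[2-8] Switch.** The isomorphism
$$(D'\circledast\sigma)\circ(\rho\circledast E)\cong(\rho\circledast E')\circ(D\circledast\sigma)$$
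is evident if $\rho$ or $\sigma$ is small. In that case they are localized in disjoint regions, since $\frac1{10}+\frac45<1$. So are their intertwiners, which gives naturality.

**[2-13], [2-14] Passes.** The left pass
$$P(\rho)\colon\lambda_{D'}\circ(1\circledast\rho)\to\rho\circ\lambda_D$$
is evident if $\rho$ is trivial on $(-\infty,-\frac1{10})$. It is natural for such $\rho$, because $\lambda$ fixes everything localized to the right of $-\frac14$. The right pass $Q(\rho)\colon\mu_{D'}\circ(\rho\circledast1)\to\rho\circ\mu_D$ is the mirror image.

By Lemma 7, the switch and the passes extend uniquely to monoidal natural isomorphisms defined for all inputs. For the switch, the extensions from small $\rho$ and from small $\sigma$ agree, because they agree when both are small.

**[2-15] Swap.** Identify iterated fusions of $1_{\mathcal A}$ with $\mathcal A(\mathbb R)$, putting the defect points at $0,1,\dots$. Then $\lambda_1=\Psi_{-1}$ and $\mu_1=\Psi_0$. A unitary intertwiner $w\colon\lambda_1\to\mu_1$ is an implementer of the compactly supported diffeomorphism $\Psi_0\Psi_{-1}^{-1}$, and is unique up to a phase.

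The unitary $\Psi_0(\tau(w)w)$ implements $\Psi_0\Psi_1\Psi_{-1}^{-1}\Psi_0^{-1}$, which equals $\Psi_0\Psi_{-1}^{-1}$ by (2). It depends quadratically on the phase of $w$. Hence exactly one $w$ satisfies
$$w=\Psi_0(\tau(w)w).\tag{3}$$
This $w$ is the swap. By uniqueness it is natural and monoidal in $\mathcal A$.

### 2.2. The axioms

**Proposition 8.** *All axioms other than [3-23] hold.*

*Proof.* Each axiom is an equality of natural transformations, so by Lemma 7 we may take its inputs to be small. We claim that every edge is then evident. Only the switch and the passes need attention, and only when an argument is $\lambda$ or $\mu$.

In [3-20] and [3-21] the other argument of the switch is small. In [3-24] the left pass is applied to $\mu_D$ and the right pass to $\lambda_D$, and these are trivial on the required sides. The swap does not occur. So all edges are evident. ∎

**Proposition 9.** *Both versions of [3-23] hold.*

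*Proof.* The left version says that the following composite is the identity:
$$\lambda_D\circ\lambda_{1\circledast D}=\lambda_D\circ(\lambda_1\circledast D)\xrightarrow{\text{swap}}\lambda_D\circ(\mu_1\circledast D)=\lambda_D\circ(1\circledast\lambda_D)\xrightarrow{P(\lambda_D)}\lambda_D\circ\lambda_{1\circledast D}.$$
Choose a unitary $u\in\mathcal A((-\infty,0))$, independent of $D$, such that ${\rm Ad}\,u\circ\lambda_D$ is small. Naturality expresses $P(\lambda_D)$ in terms of $u$ and its image under a diffeomorphism. So the axiom is an equation in $\mathcal A((-\infty,0))$ that does not involve $D$, and we may take $D=1$. The same applies to the right version.

The isomorphisms $P(\mu_1)$ and $Q(\lambda_1)$ are evident. Naturality of the passes with respect to $w$ therefore gives
$$P(\lambda_1)=w^*\,\Psi_{-1}(\tau(w)),\qquad Q(\mu_1)=w\,\Psi_0(w)^*.$$
The right version reads $Q(\mu_1)=\Psi_0(\tau(w))$, which is (3). The left version reads $P(\lambda_1)\Psi_{-1}(w)=1$, that is, $w=\Psi_{-1}(\tau(w)w)$. Conjugating by $w$ turns this into (3) as well. ∎

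This proves Theorem 4.

## 3. Vacuum sectors

### 3.1. Cuts

All operator-valued weights are normal, faithful, and semifinite. We use the following facts [Ha; Ta, Ch. IX; EN].

- If $N\subset M$, and $\varphi$ and $\psi$ are weights on $M$ and $N$ with $\sigma^\varphi|_N=\sigma^\psi$, then $\varphi=\psi\circ T$ for a unique operator-valued weight $T\colon M\to N$.
- Put $\mathfrak n_T=\{a: T(a^*a)\text{ is bounded}\}$. For $a\in\mathfrak n_T$, the formula $L_a\Lambda_\psi(x)=\Lambda_{\psi T}(ax)$ defines a bounded right $N$-linear map $L_a\colon L^2N\to L^2M$, independent of $\psi$. We have $L_a^*xL_b=T(a^*xb)$ and $L_{xay}=xL_ay$ for $x\in M$ and $y\in N$.
- The $L_a$ are *total*, meaning that their ranges span a dense subspace. For composites and tensor products of operator-valued weights, $L_{ab}=L_aL_b$ and $L_{a\otimes b}=L_a\otimes L_b$.

We say that $T$ *restricts to* $T_0\colon M_0\to N_0$ if they agree on all positive elements of $M_0$, including those with unbounded value. This relation is preserved by composition. If $N_0$ is properly infinite, it is also preserved by tensoring with identity maps: absorb $B(\ell^2)$ into $N_0$ using matrix units.

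**Definition.** Let $\mathcal B$ be an irreducible net with the split property. Fix a *support* $m=[\alpha,\beta]$ and a *gap* $[p,q]$ in its interior. For $I=[s,t]\supset m$, put
$$R(I)=\mathcal B([s,p])\otimes\mathcal B([q,t])\subset\mathcal B(I).$$
A *cut* is a family of operator-valued weights $T_I\colon\mathcal B(I)\to R(I)$ with the following properties, where $\mathfrak n=\mathfrak n_{T_m}$.

- (C1) $T_I$ restricts to $T_{I'}$ for $I'\subset I$.
- (C2) For each $I$, the maps $L_a\colon L^2R(I)\to L^2\mathcal B(I)$ with $a\in\mathfrak n$ are total.
- (C3) If $m$ lies in the interior of $I$, these maps intertwine the junction actions at $s$ and $t$, for small $\varepsilon$.

A net is *regular* if each irreducible summand is split and has a cut.

We record four remarks.

1. Affine maps carry cuts to cuts, so the support can be placed anywhere and made arbitrarily short.
2. The map $L_a$ intertwines the left and right actions of $\mathcal B([\beta,t])$. By additivity, (C3) then holds for all $\varepsilon\le t-\beta$. It suffices to check (C3) on a total subset of $\mathfrak n$, since $L_a^*L_b\in R(m)$ commutes with the junction actions.
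3. It suffices to check (C3) for one $I$. Indeed, diffeomorphisms that are the identity near $m$ commute with $T$, by (C1) and inner covariance. Those that are also translations near $\partial I$ preserve junction actions.
4. The algebras of a nontrivial irreducible split net are properly infinite. They are infinite-dimensional because they contain their own tensor square. They are not of type $\mathrm{II}_1$, because the trace vector would be a central vector in a coarse bimodule. So (C1) survives amplification.

### 3.2. Extending cuts to defects

**Proposition 10.** *Let $G$ be the uncollapsed fusion of $D$ and $E$ over $\mathcal B$, and let $T$ be a cut with support $m\subset(0,1)$. For $I=[s,t]\supset m$, the algebras $G([s,p])$ and $G([q,t])$ generate their tensor product $W(I)$. The cut extends canonically to operator-valued weights $T\colon G(I)\to W(I)$, compatible with restriction. The maps $L_a\colon L^2W(I)\to L^2G(I)$ with $a\in\mathfrak n$ are total.*

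*Proof.* Realize $G(I)$ in $\mathcal B([-r,r])\otimes B(\ell\otimes\ell')$, using charts that are trivial on $m=[\alpha,\beta]$. The two algebras lie in the factors
$$A_1=\mathcal B([-r,p])\otimes B(\ell),\qquad A_2=\mathcal B([q,r])\otimes B(\ell')$$
of a tensor product. This proves the first assertion.

Let $Y$ and $Z$ be the algebras of Lemma 6(d) for the two charts, and let $\tilde T=T_{[-r',r']}\otimes{\rm id}$. For $x\in G(I)_+$, the value $\tilde T(x)$ is affiliated with $A_1\otimes A_2$, by (C1). It commutes with $Y$ and $Z$, because these commute with $x$ and lie in the target of $\tilde T$. By the commutation theorem for tensor products, $\tilde T(x)$ is affiliated with
$$(Y'\cap A_1)\otimes(Z'\cap A_2)=W(I).$$
So $\tilde T$ restricts to $G(I)\to W(I)$. The restriction is semifinite, since $\mathfrak n$ is dense in the unital subalgebra $\mathcal B(m)$. It is independent of the charts, since the unitaries in Lemma 6(c) lie in the target of $\tilde T$.

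For a finite set $F\subset\mathfrak n$, put $A=\sum_{a\in F}L_aL_a^*$ and $\Gamma=(T(a^*b))_{a,b\in F}$. As $F$ grows and $\varepsilon\downarrow0$, the operators $A(A+\varepsilon)^{-1}$ increase to the projection $e$ onto the closed span of the ranges. For $x\in G(I)\cap\mathfrak n_{\tilde T}$,
$$L_x^*A(A+\varepsilon)^{-1}L_x=\sum_{a,b\in F}T(x^*a)\,\big((\Gamma+\varepsilon)^{-1}\big)_{ab}\,T(b^*x).$$
The right side is the same whether computed for $T$ on $G(I)$ or for $\tilde T$. For $\tilde T$ it increases to $T(x^*x)$, by (C2). Hence $L_x^*eL_x=L_x^*L_x$ for all such $x$, and $e=1$. ∎

By fusing with identity defects, we can apply this to a cut in any *stretch* of a defect or iterated fusion, that is, in any component of the complement of the defect points.

**Lemma 11.** *Let $T$ and $T'$ be cuts in stretches of an iterated fusion $G$ of defects between regular nets, with supports $m<m'$ contained in $I$. For $a\in\mathfrak n$ and $a'\in\mathfrak n'$,*
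$$L_a(1\otimes L_{a'})=L_{a'}(L_a\otimes1)$$
*as maps $L^2G([s,p])\otimes L^2G([q,p'])\otimes L^2G([q',t])\to L^2G(I)$.*

*Proof.* The two sides are $L_{aa'}$ for the weights $({\rm id}\otimes T')\circ T$ and $(T\otimes{\rm id})\circ T'$. We show that these weights are equal.

Use charts for the parts of $G$ to the left of $m$ and to the right of $m'$. This reduces us to the case where $G$ is the part $D$ between the supports, an $\mathcal A$–$\mathcal B$-defect. It is an identity defect if the supports lie in the same stretch. Choose $\delta>0$ with $m<-\delta$ and $\delta<m'$.

By Proposition 10, applied to a cut in $(0,\delta)$, the algebras $\mathcal A([-N,-\delta])$ and $\mathcal B([\delta,N])$ generate their tensor product. Over this factor, an amplified faithful $D([-N,N])$-module is isomorphic to $H_0(\mathcal A)\otimes H_0(\mathcal B)\otimes\ell^2$. As in Lemma 6(a), Haag duality gives an embedding
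$$D([s,t])\subset\mathcal A([s,r])\otimes\mathcal B([-r,t])\otimes B(\ell^2).$$
This is a chart at the right end, with multiplicity space $H_0(\mathcal A)\otimes\ell^2$, and also a chart at the left end. Hence both composites are restrictions of $T\otimes T'\otimes{\rm id}$. ∎

### 3.3. The vacuum sector of a defect

**Proposition 12.** *Let $D$ be a defect between regular nets and let $I=[s,t]$ with $s<0<t$. The bimodule $L^2D(I)$ extends uniquely to a sector on the double of $I$ such that all the maps $L_a$, for all cuts supported in the interior of $I$, intertwine the junction actions at $s$ and $t$. The same holds for uncollapsed fusions.*

*Proof.* Let $T$ be a cut of $\mathcal B$ with support $[\alpha,\beta]\subset(0,t)$, and let $\varepsilon\le t-\beta$. For $z\in\mathcal B([t-\varepsilon,t+\varepsilon])$, define
$$\pi_T(z)L_a(\xi\otimes\eta)=L_a(\xi\otimes z\eta),\qquad\xi\in L^2D([s,p]),\ \eta\in L^2\mathcal B([q,t]).$$
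The operators $L_a^*L_b\in R(m)$ commute with $1\otimes z$, and the $L_a$ are total. So $\pi_T$ is a well-defined normal representation. It extends the left and right actions of $\mathcal B([t-\varepsilon,t])$, and it commutes with the right action of $D([s,p])$. It also commutes with the left action of each $x\in D([s,t-\varepsilon])$, because
$$L_a^*xL_b\in D([s,p])\otimes\mathcal B([q,t-\varepsilon]).$$

Let $T'$ be a cut supported between $\beta$ and $t$, and let $z$ be localized beyond its support. By Lemma 11 and (C3) for $T'$, both $\pi_T(z)$ and $\pi_{T'}(z)$ are intertwined with $1\otimes1\otimes z$ by the total family $L_a(1\otimes L_{a'})$. So they are equal.

Any two cuts can be compared with a third that is closer to $t$. By additivity, all the $\pi_T$ agree where they are defined, and we obtain a single junction action $\pi$. This action commutes with the right action of $D([s,t-\varepsilon])$. To see this, additivity lets us take $z$ localized very near $t$, and we then use a cut with $p>t-\varepsilon$.

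Define the junction action at $s$ in the same way. Given any cut, apply Lemma 11 to it and to a cut closer to an endpoint. This shows that its maps $L_a$ intertwine the junction action at that endpoint. In particular the two junction actions commute, since on the source of $L_a$ they act on different tensor factors. Lemma 5(a) now gives the sector. Uniqueness follows from totality. ∎

We write $H_0(D)$ for this sector when $I=[-\frac32,\frac32]$. By uniqueness, it is functorial in $D$ and compatible with diffeomorphisms that are translations near $\partial I$, so the lengths of intervals are immaterial. It is symmetric monoidal in $D$, as one sees by tensoring cuts (Lemma 15) and charts. With Lemma 5(b), this proves Theorem 3(a).

### 3.4. The $1\boxtimes1$-isomorphism

Put the defect points of $D$ and $E$ at $0$ and $1$, and let $s<0$ and $t>1$. Let $H$ be a sector on the double of $[s,\frac34]$ and $K$ a sector on the double of $[\frac14,t]$. Let $J$ be the arc consisting of $[\frac12,\frac34]$ and its mirror image, and let $J'$ be the arc consisting of $[\frac14,\frac12]$ and its mirror image. Reflection in $\frac12$ identifies $\mathcal B(J')$ with $\mathcal B(J)^{\rm op}$.

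The *horizontal fusion* is $H\boxtimes_{\mathcal B(J)}K$. Without strong additivity, we must say how arcs crossing $\partial J$ act on it. The sector $L^2\mathcal B([\frac14,\frac34])$ lives on the circle $J'\cup J$ and is isomorphic to $L^2\mathcal B(J)$. Choose an isometry
$$v\colon K\to L^2\mathcal B([\tfrac14,\tfrac34])\otimes\ell^2$$
that is linear for an arc containing $J'$ in its interior. If $y$ belongs to an algebra acting on $K$ outside $J'$, then $vyv^*\in\mathcal B(J)\otimes B(\ell^2)$ by Haag duality. The unit isomorphism for Connes fusion gives
$$H\boxtimes_{\mathcal B(J)}K=vv^*(H\otimes\ell^2),$$
with $y$ acting as $vyv^*$. The projection $vv^*$ is localized in the interior of $J$, so short arcs around $\partial J$ act through $H$. Two choices of $v$ differ by a partial isometry localized in the interior of $J$, so they give the same actions.

**Proposition 13.** *For $H=L^2D([s,\frac34])$ and $K=L^2E([\frac14,t])$, the horizontal fusion is isomorphic, as a sector, to $L^2G([s,t])$.*

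*Proof.* Choose a cut $T$ supported in $(0,\frac12)$ with gap $[p,\frac14]$, and a cut $T'$ supported in $(\frac12,b)$, where $b<\frac34$. Choose an isometry
$$v'\colon L^2E([q',t])\to L^2\mathcal B([q',\tfrac34])\otimes\ell^2$$
that is linear for the left action of $\mathcal B([q',b])$. The formula $L_{a'}(\xi\otimes\eta)\mapsto L_{a'}(\xi\otimes v'\eta)$ defines two maps
$$\Theta\colon L^2G([s,t])\to H\otimes\ell^2,\qquad v\colon K\to L^2\mathcal B([\tfrac14,\tfrac34])\otimes\ell^2.$$
Here $\xi$ lies in $L^2D([s,p'])$ for $\Theta$ and in $L^2\mathcal B([\frac14,p'])$ for $v$.

For $x\in D([s,b])$, the operator $L_{a'}^*xL_{a''}$ lies in $D([s,p'])\otimes\mathcal B([q',b])$, and is the same element on both sides. So $\Theta$ is an isometry that intertwines the left action of $D([s,b])$. It also intertwines the right action of $D([s,p'])$ and, by Proposition 12, the junction action at $s$. These arcs cover the complement of $J$ together with a neighborhood of $\partial J$. In the same way, $v$ is an isometry that is linear for an arc containing $J'$ in its interior. We use this $v$ to describe the fusion.

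Applying Lemma 11 on both sides gives a second formula:
$$\Theta L_a(\xi\otimes\eta)=L_a(\xi\otimes v\eta),\qquad a\in\mathfrak n,\ \xi\in L^2D([s,p]),\ \eta\in K.$$
On the left, $L_a$ intertwines every $y$ acting on $K$ outside $J'$. On the right, $L_a$ intertwines $\mathcal B(J)\otimes B(\ell^2)$. Therefore $\Theta y=vyv^*\Theta$. By totality, the range of $\Theta$ is $vv^*(H\otimes\ell^2)$. ∎

This is Theorem 3(b).

### 3.5. From localized morphisms to sectors

For $\rho\colon D\Rightarrow E$ between regular nets, put
$$H_\rho=\rho(1)\big(H_0(E)\otimes\ell_\rho\big).$$
Subarcs of the upper half circle act through $\rho$, and arcs outside its subinterval $[-\frac45,\frac45]$ act as on $H_0(E)$. By Lemma 5(a), this is a $D$–$E$-sector.

**Proposition 14.** *Over regular nets, $\rho\mapsto H_\rho$ is a symmetric monoidal equivalence $\mathsf{Loc}_2\to\mathsf{CN}_2$ commuting with source and target.*

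*Proof.* A map of sectors $H_\rho\to H_\sigma$ commutes with the algebra of the arc complementary to $[-\frac45,\frac45]$. By Haag duality it lies in $E([-\frac45,\frac45])\otimes B(\ell_\rho,\ell_\sigma)$, and so it is an intertwiner. Conversely, every intertwiner is a map of sectors.

Given a sector $H$, choose an isometry $v\colon H\to H_0(E)\otimes\ell^2$ that is linear for the arc complementary to $[-\frac12,\frac12]$. For $[-\frac12,\frac12]\subset I\subset(-\frac32,\frac32)$, Haag duality gives $vD(I)v^*\subset E(I)\otimes B(\ell^2)$. Extend $\rho={\rm Ad}\,v$ to $D(\mathbb R)$ by conjugating with diffeomorphisms that are the identity on $[-1,1]$. Then $v$ is an isomorphism $H\cong H_\rho$. Monoidality follows from that of $H_0$. ∎

*Proof of Theorem 1.* Regular nets are closed under tensor products (Lemma 15), so Theorem 4 restricts to them. For each sector, choose a localized morphism between the same defects that represents it. This gives an inverse to the equivalence of Proposition 14, with unit and counit covering identities. Transport the 1-data and 2-data along this equivalence; the axioms are preserved.

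The vertical identity is $H_0(D)$. The Connes fusion of $H_\rho$ with a sector $K$ over the half-circle algebra is $\rho(1)(K\otimes\ell_\rho)$, so $H_{\sigma\circ\rho}\cong H_\rho\boxtimes_EH_\sigma$. If $\rho$ is small, it is localized away from $J$. Proposition 13 then gives $H_{\rho\circledast E}\cong H_\rho\boxtimes_{\mathcal B}H_0(E)$, and similarly on the left. ∎

## 4. Regularity

### 4.1. Finite-index nets and tensor products

**Lemma 15.** *Let $\mathcal B$ be an irreducible finite-index net in the sense of [BDH1], and let $\omega$ be a faithful normal state on the algebra of a gap $g$. There is a cut whose modular group on $\mathcal B(g)$ is $\sigma^\omega_{-t}$. Regular nets are closed under tensor products, finite direct sums, and conjugation.*

*Proof.* By the split property, there is a type I factor $F$ with $\mathcal B(g)\subset F\subset\mathcal B(m)$. Let $T_F\colon F\to\mathcal B(g)'\cap F$ be the operator-valued weight dual to $\omega$. Its modular group on $\mathcal B(g)$ is $\sigma^\omega_{-t}$. Since $\mathcal B(I)=F\otimes(F'\cap\mathcal B(I))$, we obtain compatible weights
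$$T_F\otimes{\rm id}\colon\mathcal B(I)\to\hat R(I):=\mathcal B(g)'\cap\mathcal B(I).$$

The inclusion $R(I)\subset\hat R(I)$ is the two-interval inclusion. It is irreducible and of finite index, so it has a unique normal conditional expectation $\mathcal E_I$. By strong additivity, $\hat R(I')$ and $R(I')$ are the commutants of the algebra of $I\setminus I'$ in $\hat R(I)$ and $R(I)$. Hence $\mathcal E_I$ restricts to $\mathcal E_{I'}$.

Put $T_I=\mathcal E_I\circ(T_F\otimes{\rm id})$. Then (C1) holds, and (C3) follows from strong additivity. The closed span of the ranges of the $L_a$, $a\in\mathfrak n$, is invariant under the left actions of $\mathcal B(m)$ and of the algebra of $I\setminus m$, and under the right action of $R(I)$. It is also invariant under the right action of $\mathcal B(g)$, because $\mathfrak n$ is stable under right multiplication by $\sigma^\omega$-analytic elements. By strong additivity it is a nonzero sub-bimodule of the standard form of a factor. This proves (C2).

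Given cuts of two nets, move them to have the same gap, enlarge their supports to a common one, and take $T_I\otimes T'_I$. Condition (C1) follows from the remarks in Section 3.1, and the elements $a\otimes a'$ give (C2) and (C3). Direct sums and conjugates are immediate. ∎

### 4.2. Weights for chiral nets

Let $\mathcal B$ be a chiral net. It is split [MTW]. Write $h(f)$ for the stress-energy tensor smeared with a vector field $f$, so that $e^{ixh(f)}$ implements the flow of $f$. If $f\ge0$, then $h(f)$ is bounded below [FH]. Fix a gap $g$, a support $m$, and an interval $I_0=[s_0,t_0]$ containing $m$ in its interior.

Call a vector field $v$ on an interval *modular* if some parametrization by the upper half circle identifies it with the generator of the vacuum modular flow. The vacuum then pulls back to a state $\omega_v$ whose modular group is the flow of $v$. A field is modular if it has no interior zeros and is linear near both endpoints with the slopes of the vacuum field.

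For each $I\supset m$, choose a smooth field $v$ on $I$ such that $v$ is modular on $[s,p]$ and $[q,t]$, $-v$ is modular on $g$, and $v|_g$ is independent of $I$. Choose a modular field $v_0$ on $I$ that equals $v$ near $\partial I$. We use the same choices for all nets.

Parametrize $I$ according to $v_0$, and extend both fields to the circle by the Möbius field. Then
$$u_x=e^{ixh(v)}e^{-ixh(v_0)}$$
lies in $\mathcal B(I)$ and is a cocycle for the modular group of $\omega_{v_0}$. By Connes' converse theorem [Ta, Ch. VIII], $u_x=(D\chi:D\omega_{v_0})_x$ for a weight $\chi$, whose modular group is the flow of $v$. Hence there is a unique $T_I\colon\mathcal B(I)\to R(I)$ with $\chi=(\omega_v\otimes\omega_v)\circ T_I$.

Uniqueness has two consequences. First, the weight $T_I$ of a tensor product of nets is the tensor product of their weights. Second, let $\mathcal B_0\subset\mathcal B$ be a subnet containing the stress-energy tensor. The vacuum-preserving expectations $\mathcal E\colon\mathcal B(I)\to\mathcal B_0(I)$ commute with embeddings of intervals. Since $u_x\in\mathcal B_0(I)$, we have $\chi^{\mathcal B}=\chi^{\mathcal B_0}\circ\mathcal E$, and so
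$$(\mathcal E\otimes\mathcal E)\circ T^{\mathcal B}_I=T_I^{\mathcal B_0}\circ\mathcal E.\tag{4}$$

We next choose states that are compatible as $I$ varies. Embed $(-\infty,p]$ in $S^1$, at constant speed on a neighborhood of $[s_0,p]$, so that $[s_0,p]$ becomes a half circle. Do the same for $[q,\infty)$ and $[q,t_0]$. The two vacuum states pull back to a product state $\psi$ on all the $R(I)$.

By the Reeh–Schlieder theorem, $\Lambda_\psi(y)\mapsto\Lambda_\psi(y)$ is a unitary $V_R\colon L^2R(I')\to L^2R(I)$ for $I'\subset I$. For $I'=I_0$ in the interior of $I$, it carries the junction actions at $s_0$ and $t_0$ to the left actions of the same algebras.

Put $\varphi_I=\psi\circ T_I$. We say that $\mathcal B$ has *property* (P) if the $T_I$ can be rescaled by positive constants so that the following hold.

- (P1) $\varphi_I$ restricts to $\varphi_{I'}$ for $I'\subset I$.
- (P2) The resulting isometries $V\colon L^2\mathcal B(I')\to L^2\mathcal B(I)$, $\Lambda(y)\mapsto\Lambda(y)$, are unitary.
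- (P3) For $I'=I_0$ in the interior of $I$, the map $V$ carries the junction actions at $s_0$ and $t_0$ to left actions, for small $\varepsilon$.

### 4.3. Reduction to the Ising net

**Lemma 16.** *Every chiral net has property (P).*

*Proof. Finite index.* Suppose that $\mathcal B$ is strongly additive and has finite index. Take the cut $T^{\rm f}$ of Lemma 15 for the state $\omega_{-v}$ on $\mathcal B(g)$. The modular group of $(\omega_v\otimes\omega_v)\circ T^{\rm f}_I$ agrees with the flow of $v$ on $R(I)$ and on $\mathcal B(g)$, hence on $\mathcal B(I)$. Since $\mathcal B(I)$ is a factor, $T^{\rm f}_I$ is a multiple of $T_I$. Now (C1) gives (P1) and $VL_a=L_aV_R$. Then (C2) and (C3) give (P2) and (P3).

*Subnets and extensions.* Let $\mathcal B_0\subset\mathcal B$ be as in (4). We claim that one has (P) if and only if the other does. By (4), $\varphi_I^{\mathcal B}=\varphi_I^{\mathcal B_0}\circ\mathcal E$, so (P1) is the same condition for both nets. The map $V$ intertwines the Jones projections and restricts to the corresponding map for $\mathcal B_0$. So (P2) and (P3) pass to $\mathcal B_0$.

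Conversely, suppose that $\mathcal B_0$ has (P). The range of $V$ contains $\mathcal B(I')\,L^2\mathcal B_0(I)$, which is dense by Reeh–Schlieder. This is (P2).

Let $K$ be a short interval centered at $s_0$, and let $\pi$ be the junction action. For $z\in\mathcal B_0(K)$, the operators $V^*zV$ and $\pi(z)$ agree on $L^2\mathcal B_0(I_0)$ and commute with $\mathcal B(m)$. By Reeh–Schlieder they are equal. They are also equal for $z\in\mathcal B(K\cap I_0)$. These two algebras generate $\mathcal B(K)$, since diffeomorphisms implemented in $\mathcal B_0(K)$ move any interior subinterval of $K$ into $I_0$. The same argument applies at $t_0$, which proves (P3).

*Tensor factors.* Suppose that $\mathcal B_1\otimes\mathcal B_2$ has (P). Then, for $I'\subset I$, there is a constant $C>0$ with
$$\varphi^1_I(y_1)\,\varphi^2_I(y_2)=C\,\varphi^1_{I'}(y_1)\,\varphi^2_{I'}(y_2)$$
for all positive $y_i\in\mathcal B_i(I')$. Choose nonzero $y_1,y_2$ making the right side finite. By faithfulness, both factors on the left are then finite and nonzero. Varying one $y_i$ at a time shows that $\varphi^i_I$ restricts to a multiple of $\varphi^i_{I'}$. Normalize so that each $\varphi_I^i$ restricts to $\varphi^i_m$. Then (P1) holds for both factors and $V=V_1\otimes V_2$, which gives (P2) and (P3).

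*Conclusion.* Let $c$ be the central charge of $\mathcal B$, and choose an integer $n\ge c+1$. The stress-energy tensor of a chiral net of central charge $n$ generates a copy of ${\rm Vir}_n$ [Ca, KL1]. Thus
$${\rm Vir}_{1/2}^{\otimes2n}\ \supset\ {\rm Vir}_n\ \subset\ \mathcal B\otimes{\rm Vir}_{n-c}.$$
The net on the left is strongly additive and has finite index [KL1], so it has (P). The property passes in turn to ${\rm Vir}_n$, to $\mathcal B\otimes{\rm Vir}_{n-c}$, and to $\mathcal B$. ∎

### 4.4. Completion of the proof

**Lemma 17.** *If a chiral net has property (P), the rescaled weights $T_I$ form a cut.*

*Proof.* Let $I'\subset I$ and $x\in\mathcal B(I')$. By (P1),
$$\psi\big(y^*T_I(x^*x)y\big)=\psi\big(y^*T_{I'}(x^*x)y\big)\qquad(y\in R(I')).$$
So the closed forms $T_I(x^*x)$ and $T_{I'}(x^*x)$ agree on a dense subspace of $L^2R(I)$. Consequently:

(∗) If either of $T_I(x^*x)$ and $T_{I'}(x^*x)$ is bounded, then both are, and they are equal.

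Hence $VL_a=L_aV_R$ for $a\in\mathfrak n_{T_{I'}}$. Taking $I'=m$, condition (P2) gives (C2). Take $I'=I_0$ and let $z$ belong to a junction algebra. Since $z$ commutes with $a\in\mathfrak n$,
$$(V^*zV)L_a=V^*L_azV_R=L_a(V_R^*zV_R).$$
By (P3), this is (C3) for $I_0$.

It remains to prove (C1) for unbounded values. Fix $x\in\mathcal B(I')$ and an interval $K$ containing $I'$ in its interior. For $I'\subset I\subset K$, let $\Gamma_I$ be the closed span of
$$\{(y\xi,\,L_{xy}\xi):\ y\in R(I),\ xy\in\mathfrak n_{T_I},\ \xi\in L^2R(K)\}\ \subset\ L^2R(K)\oplus L^2\mathcal B(K).$$
The ranges of the spectral projections of $T_I(x^*x)$ for bounded intervals form a core for that form. So $\Gamma_I$ is the graph of a closed operator $A$ with $\|A\xi\|^2=\langle\xi,T_I(x^*x)\xi\rangle$, and it determines $T_I(x^*x)$. By (∗), $\Gamma_I$ increases with $I$.

Let $f\ge0$ be supported in one component of the interior of $K\setminus I'$. The unitaries $U(r)=e^{irh(f)}$ lie in $R(K)$ and commute with $x$. Acting diagonally, they carry $\Gamma_I$ to $\Gamma_{I_r}$, where $I_r$ is the image of $I$ under the flow. Thus $U(r)\Gamma_I\subset\Gamma_I$ for all $r$ in a half-line.

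We now apply Borchers' classical argument. For $\xi\in\Gamma_I$ and $\eta\perp\Gamma_I$, the function $r\mapsto\langle\eta,U(r)\xi\rangle$ vanishes on a half-line. It extends analytically to a half-plane, because $h(f)$ is bounded below. So it vanishes identically, and $\Gamma_{I_r}=\Gamma_I$ for all $r$.

Varying $f$ and $K$, we find that $T_I(x^*x)$ is the same for all $I$ containing $I'$ in their interior. It is therefore affiliated with the intersection of these $R(I)$, which is $R(I')$. Apply (∗) to $xe$, where $e$ runs through the spectral projections of $T_I(x^*x)$ and of $T_{I'}(x^*x)$ for bounded intervals. This shows that the two forms are equal. Finally, an arbitrary pair $I'\subset I$ is handled by comparing both with a larger interval. This proves (C1). ∎

Lemmas 15, 16, and 17 prove Theorem 2.
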